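\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\calO}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\height}{h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Isogenous $j$-invariants in multiplicative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pila and Tsimerman showed that only finitely many pairs of distinct roots of unity are the $j$-invariants of isogenous elliptic curves. Their argument does not tell whether such pairs exist. We prove that there are none: no modular polynomial of level $N>1$ vanishes at a torsion point. We also extend the finiteness statement to groups with elements of unbounded height, including the division group of any finitely generated group of rational numbers. For an arbitrary finite rank group of algebraic numbers, we show that all pairs of distinct isogenous elements lie in one number field.
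\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Two algebraic numbers $x,y$ are called \textit{isogenous} if they are the $j$-invariants of isogenous elliptic curves over $\bar\Q$. Equivalently, $\Phi_N(x,y)=0$ for some $N\ge1$, where $\Phi_N$ is the classical modular polynomial \cite[\S11]{Co13}. Given a subgroup $\Gamma\subset\bar\Q^\times$ of finite rank, put
$$
\calI(\Gamma)=\{(x,y)\in\Gamma^2:\ x\ne y,\ \text{$x$ and $y$ are isogenous}\}.
$$

By a theorem of Liardet \cite{Li75}, an irreducible curve in $\Gm^2$ with infinitely many points in $\Gamma^2$ is a translate of a subtorus. For $N>1$ the polynomial $\Phi_N$ is irreducible, and monic of the same degree $\ge3$ in each variable, so it does not define such a translate. Hence each level contributes finitely many points to $\calI(\Gamma)$. The Zilber--Pink conjecture predicts much more: the whole set $\calI(\Gamma)$ should be finite.

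Pila and Tsimerman \cite[Proposition~7.6]{PT17} proved this when $\Gamma$ is the group of roots of unity; in that case they call the elements of $\calI(\Gamma)$ \textit{modular pairs}. (For related work on other modular functions see Fowler \cite{Fo21}.) Their proof uses o-minimal point counting and depends on the roots of unity having bounded height. It gives neither a list of the modular pairs nor an example of one.

Our first result is that modular pairs do not exist.

\begin{theorem}
\label{thtors}
Let $\zeta$ and $\eta$ be roots of unity with $\Phi_N(\zeta,\eta)=0$. Then $N=1$ and $\zeta=\eta$.
\end{theorem}

In \cite{PT17} modular pairs arise from the Zilber--Pink conjecture for the surface
$$
V=\{(x,y;x,y): xy\ne0\}\subset Y(1)^2\times\Gm^2.
$$
An irreducible subvariety $Z\subset V$ is \textit{atypical} if it lies in a special subvariety of dimension at most $\dim Z+1$. By \cite[Proposition~7.4]{PT17}, the union of the atypical subvarieties consists of the line $x=y$ and a finite set. Theorem~\ref{thtors} and the work of Riffaut \cite{Ri19} show that this set is empty.

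\begin{corollary}
\label{czp}
Every atypical subvariety of $V$ is contained in the line $x=y$.
\end{corollary}

Our second result concerns groups of positive rank, on which the height is unbounded.

\begin{theorem}
\label{thrank}
Let $\Gamma$ be a subgroup of $\bar\Q^\times$ of finite rank.
\begin{enumerate}
\item\label{ifield}
There is a number field $K$ with $\calI(\Gamma)\subset K^2$.
\item\label{ifinite}
Suppose that, for each $x\in\Gamma$, all the conjugates of $x$ in $\C$ have the same absolute value. Then $\calI(\Gamma)$ is finite.
\end{enumerate}
\end{theorem}

The hypothesis of item~\ref{ifinite} holds whenever every element of $\Gamma$ has a power in $\Q$ or in an imaginary quadratic field. For example, among the numbers $\zeta\,2^r3^s5^t$, with $\zeta$ a root of unity and $r,s,t\in\Q$, only finitely many pairs of distinct numbers are isogenous. We do not prove finiteness for every $\Gamma$. By item~\ref{ifield}, it would follow from a bound for the degrees of cyclic isogenies of non-CM elliptic curves over a fixed number field.

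Theorem~\ref{thtors} is deduced from a statement about all algebraic numbers that are $2$-adically close to roots of unity. Their degrees and heights are unrestricted.

\begin{theorem}
\label{thcong}
Let $x,y$ be isogenous algebraic numbers, and let $\zeta,\eta$ be distinct roots of unity. Suppose that $(x-\zeta)/32$ and $(y-\eta)/32$ are integral at every place above~$2$. Then
$$
-1\in\{\zeta,\eta\},\qquad\text{or}\qquad\{\zeta,\eta\}=\{i,-i\},\qquad\text{or}\qquad\{\zeta,\eta\}\subset\{1,e^{\pi i/3},e^{-\pi i/3}\}.
$$
\end{theorem}

The proofs use no point counting. An isogeny gives a linear relation over $\Q_p$ between the logarithms of two Serre--Tate parameters. Its coefficient depends on the isogeny, but it is shared by the local Galois conjugates. Comparing leading terms at these conjugates gives conditions that do not involve the level.

The logarithm of the Serre--Tate parameter underlies Buium's isogeny covariant differential modular forms \cite{Bu00}. Buium and Poonen \cite{BP09} used differential modular forms to study CM points and a fixed isogeny class in finite rank groups. At $p=2$ we use the conjugates $-\zeta$ and $\pm\zeta^2$ of a root of unity, as in Beukers and Smyth \cite{BS02}. The application of the Subspace Theorem in Subsection~\ref{ssfinite} follows Corvaja and Zannier \cite{CZ05}.

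\paragraph{Plan of the article}
Section~\ref{sst} contains what we need from Serre--Tate theory. Sections~\ref{stwo} and~\ref{slarge} derive congruences at the prime~$2$ and at the primes $p\equiv1\bmod12$. Theorems~\ref{thcong} and~\ref{thtors} and Corollary~\ref{czp} are proved in Section~\ref{stors}, and Theorem~\ref{thrank} in Section~\ref{srank}.

\subsection{Notation and conventions}

For a prime $p$, let $W$ be the ring of Witt vectors of $\bar\F_p$ and $\calK$ its fraction field. Let $\calO$ be the ring of integers of an algebraic closure $\bar\calK$. The valuation $v$ on $\bar\calK$ satisfies $v(p)=1$, and $\bar x\in\bar\F_p$ is the residue of $x\in\calO$. For $a,b,c\in\bar\calK$ we write $a\equiv b\bmod c$ if $a-b\in c\calO$; here $a$ and $b$ need not be integral.

We extend the Frobenius automorphism of $\calK$ to an automorphism $\phi$ of $\bar\calK$. Field automorphisms act on the right. The letter $F$ denotes the relative Frobenius isogeny, and $f^\vee$ is the dual of an isogeny~$f$.

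A \textit{coset} is a translate of a one-dimensional subtorus of $\Gm^2$. It has a parametrization $t\mapsto(\gamma t^a,\gamma't^b)$ with coprime integers $a,b$. The absolute logarithmic height is denoted by $\height(\cdot)$.

\section{Serre--Tate parameters}
\label{sst}

Consider the elliptic curve and the differential
$$
E_x:\quad X_2^2+X_1X_2=X_1^3-\frac{36X_1+1}{x-1728},\qquad \omega=\frac{dX_1}{2X_2+X_1}.
$$
Their invariants are
\begin{equation}
\label{einv}
c_4=-c_6=\frac{x}{x-1728},\qquad \Delta=\frac{x^2}{(x-1728)^3},\qquad j=x.
\end{equation}
Call $x\in\calO$ \textit{admissible} if $x(x-1728)$ is a unit and the reduction $E_{\bar x}$ is ordinary. The only automorphisms of $E_{\bar x}$ are then $\pm1$. A \textit{marking} for $x$ is a generator $e$ of the Tate module $T_pE_{\bar x}(\bar\F_p)\cong\Z_p$. This notion depends only on $\bar x$, and $Fe$ is a marking for every lift of $\bar x^p$.

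We recall the theorem of Serre and Tate \cite[Theorem~2.1]{Ka81}. Let $\bar E$ be an ordinary elliptic curve over $\bar\F_p$, and let $(R,\mathfrak m)$ be a complete noetherian local ring with residue field $\bar\F_p$. To a lift $E$ of $\bar E$ over $R$ one attaches, functorially, a bilinear form $q(E;\cdot,\cdot)$ on $T_p\bar E(\bar\F_p)$ with values in $1+\mathfrak m$. A homomorphism $f:\bar E\to\bar E'$ lifts to $E\to E'$ if and only if
\begin{equation}
\label{elift}
q(E;e,f^\vee e')=q(E';fe,e')\qquad\text{for all $e,e'$.}
\end{equation}

For an admissible $x$ with marking $e$, put
$$
\lambda(x,e)=\log q(E_x;e,e)\in\calK(x).
$$
A change of marking multiplies $\lambda(x,e)$ by an element of $\Z_p^\times$. Let $\kappa(x)\in\calK(x)$ be the $j$-invariant of the quotient of $E_x$ by its \textit{canonical subgroup}, the subgroup of order $p$ in the kernel of reduction.

\begin{proposition}
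\label{pst}
Let $x,y$ be admissible, with markings $e,e'$.
\begin{enumerate}
\item\label{igal}
We have $\lambda(x,e)^\phi=\lambda(x^\phi,Fe)$, and $\lambda(x,e)^\sigma=\lambda(x^\sigma,e)$ for every $\sigma\in\Gal(\bar\calK/\calK)$.
\item\label{ilin}
If $E_x$ and $E_y$ are isogenous, then $\lambda(y,e')=\alpha\lambda(x,e)$ for some $\alpha\in\Q_p^\times$.
\item\label{ican}
The residue of $\kappa(x)$ is $\bar x^p$, and $\lambda(\kappa(x),Fe)=p\lambda(x,e)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item~\ref{igal} is transport of structure: on the points of the reduction, $\phi$ acts as $F$ and $\sigma$ acts trivially.

An isogeny $E_x\to E_y$ extends over the ring of integers of a finite extension of $\calK$. Let $f$ be its reduction, and write $fe=ae'$ and $f^\vee e'=be$ with $a,b\in\Z_p$. Then $ab=\deg f\ne0$, and \eqref{elift} gives item~\ref{ilin} with $\alpha=b/a$.

The quotient map by the canonical subgroup reduces to an inseparable isogeny of degree $p$. Hence $\kappa(x)$ has residue $\bar x^p$, and the resulting isogeny $E_x\to E_{\kappa(x)}$ reduces to $\pm F$. With $e'=Fe$ we get $b/a=p$.
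\end{proof}

Let $A(X)\in\F_p[(X-1728)^{-1}]$ be the Hasse invariant of $(E_X,\omega)$.

\begin{proposition}
\label{pder}
Let $x$ be admissible, with marking $e$. There is a unit $U(x,e)\in\calO^\times$ such that
\begin{equation}
\label{etaylor}
\lambda(x(1+\delta),e)\equiv\lambda(x,e)+U(x,e)\,\delta\bmod\delta^2/2\qquad(\delta\in p\calO).
\end{equation}
It has the form $U(x,e)=\varepsilon u^2$, where $u^{p-1}\equiv A(x)\bmod p$ and the sign $\varepsilon=\pm1$ is independent of $x$ and $e$.
\end{proposition}

\begin{proof}
Let $x_0\in W$ lift $\bar x$, and put $X=x_0+T$. The curve $E_X$ over $W[[T]]$ has a parameter $Q=q(E_X;e,e)\in W[[T]]^\times$. On the residue class of $x$, the function $\lambda(\cdot,e)$ is the analytic function $\log Q$.

The marking identifies the formal group of $E_X$ with the formal multiplicative group. The standard invariant differential of the latter pulls back to $u\omega$, where $u\in W[[T]]^\times$. The Hasse invariant has weight $p-1$ and equals $1$ at $(E_X,u\omega)$. Therefore $u^{p-1}\equiv A(X)\bmod p$.

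By \cite[Main Theorem~3.7.1]{Ka81}, the Kodaira--Spencer map sends $(u\omega)^{\otimes2}$ to $dQ/Q$. Up to a universal sign, it sends $\omega^{\otimes2}$ to $(c_4/c_6)\,dj/j$. Indeed, it suffices to check this identity on the Tate curve, where both sides equal $dq/q$ by \cite[Appendix~1]{Ka73} and Ramanujan's formula $q\,dj/dq=-jE_6/E_4$. Using \eqref{einv}, we obtain
$$
dQ/Q=\varepsilon u^2\,dX/X.
$$

Define $U(x,e)$ as the value of $\varepsilon u^2$ at $X=x$. The derivative of the function $\delta\mapsto\lambda(x(1+\delta),e)$ is a power series $\sum_{n\ge0}g_n\delta^n$ with $g_n\in\calO$ and $g_0=U(x,e)$. When $v(\delta)\ge1$, we have $v(\delta^{n+1}/(n+1))\ge v(\delta^2/2)$ for all $n\ge1$. Integrating term by term gives \eqref{etaylor}.
\end{proof}

\section{Congruences at the prime 2}
\label{stwo}

In this section $p=2$. Every unit of $\calO$ is admissible. The Hasse invariant $A$ is the coefficient of $X_1X_2$, which is $1$. Hence
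\begin{equation}
\label{eufour}
U(x,e)\equiv\varepsilon\bmod4.
\end{equation}

\subsection{Squaring and changing the sign}

\begin{lemma}
\label{lkappa}
For $x\in\calO^\times$ we have $\kappa(x)\equiv x^2+48x\bmod256$.
\end{lemma}

\begin{proof}
Let $\pi:E\to E'$ be an isogeny of degree $2$ in characteristic $0$, and let $\omega\ne0$ be an invariant differential on $E$. Put
$$
s=\Delta(E,\omega)\big/\Delta\bigl(E',(\pi^\vee)^*\omega\bigr).
$$
This is the Hauptmodul $\Delta(\tau)/\Delta(2\tau)$ of $X_0(2)$, and the classical parametrization of that curve reads
$$
j(E)=(s+256)^3/s^2,\qquad j(E')=(s+16)^3/s.
$$
Take for $\pi$ the quotient of $E_x$ by its canonical subgroup. The reduction of $\pi^\vee$ is separable, because $E_{\bar x}$ is ordinary. So both discriminants are units, and $s$ is a unit. The two formulas now give $x\equiv s$ and $\kappa(x)\equiv s^2+48s$ modulo~$256$.
\end{proof}

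\begin{proposition}
\label{pcong}
Let $x\in\calO^\times$, with marking $e$. Modulo $32$ we have
\begin{align}
\label{enear}
\lambda(x',e)&\equiv\lambda(x,e)&&\text{if $x'\equiv x\bmod32$},\\
\label{esign}
\lambda(-x,e)&\equiv\lambda(x,e)+16/x,\\
\label{esquare}
2^r\lambda(x,e)&\equiv\lambda(\xi^2,F^re)+16/\xi&&\text{if $r\ge1$ and $\xi=x^{2^{r-1}}$}.
\end{align}
\end{proposition}

\begin{proof}
Congruence \eqref{enear} follows from \eqref{etaylor}.

By Lemma~\ref{lkappa}, $\kappa(x)=x^2(1+\delta)$ with $\delta\equiv48/x\bmod256$. Apply \eqref{etaylor} at $x^2$. With \eqref{eufour} and item~\ref{ican} of Proposition~\ref{pst}, this gives
\begin{equation}
\label{esixtyfour}
2\lambda(x,e)\equiv\lambda(x^2,Fe)+48\varepsilon/x\bmod64.
\end{equation}
Subtract \eqref{esixtyfour} from the same congruence for $-x$, and divide by $2$. The result is \eqref{esign}.

The case $r=1$ of \eqref{esquare} follows from \eqref{esixtyfour}. To pass from $r$ to $r+1$, multiply \eqref{esquare} by $2$ and apply the case $r=1$ to $\xi^2$.
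\end{proof}

\subsection{Roots of unity}

A root of unity belongs to $\calK$ exactly when its order is not divisible by $4$. The finite extensions of $\calK$ generated by roots of unity form the chain of fields $\calK_m=\calK(\mu_{2^m})$, $m\ge1$, with $[\calK_{m+1}:\calK_m]=2$. The value group of $\calK_m$ is $2^{1-m}\Z$.

If $\theta$ has order $2^m>1$, then $v(\theta-1)=2^{1-m}$. If its order is not a power of $2$, then $\theta-1$ is a unit. In particular, the only roots of unity congruent to $1$ modulo $2$ are $\pm1$.

\begin{lemma}
\label{lroots}
Let $\theta\in\bar\calK$ be a root of unity.
\begin{enumerate}
\item\label{isub}
If $\theta$ is congruent modulo $2$ to an element of $\calK_m$, then $\theta\in\calK_m$.
\item\label{isigma}
If $\theta\notin\calK$, then $\theta\notin\calK(\theta^2)$, and there is $\sigma\in\Gal(\bar\calK/\calK)$ with $\theta^\sigma=-\theta$ and with $\xi^\sigma=\pm\xi$ for every root of unity $\xi\in\calK(\theta)$.
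\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\theta\notin\calK_m$. Multiplying by a root of unity of odd order, we may assume that $\theta$ has order $2^n$ with $n>m$. Then $v(\theta-1)$ is not in the value group of $\calK_m$. Hence $v(\theta-a)\le v(\theta-1)<1$ for every $a\in\calK_m$, which proves item~\ref{isub}.

In item~\ref{isigma} we have $\calK(\theta)=\calK_n$ and $\calK(\theta^2)=\calK_{n-1}$ for some $n\ge2$. Take for $\sigma$ an extension of the non-trivial automorphism of $\calK_n/\calK_{n-1}$.
\end{proof}

For a root of unity $\theta\in\calK$, put
$$
\rho(\theta)=
\begin{cases}
\theta^{-1},&\text{if $\theta$ has odd order},\\
\theta^{-1}+\theta^{-2},&\text{if $\theta$ has even order}.
\end{cases}
$$
This is a unit unless $\theta=-1$.

\begin{corollary}
\label{cgal}
Let $\theta$ be a root of unity, with marking $e$, and write $\lambda=\lambda(\theta,e)$.
\begin{enumerate}
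\item\label{iinert}
If $\sigma\in\Gal(\bar\calK/\calK)$ and $\theta^\sigma=-\theta$, then $\lambda^\sigma-\lambda\equiv16/\theta\bmod32$.
\item\label{ifrob}
If $\theta\in\calK$, then $\lambda^\phi-2\lambda\equiv16\rho(\theta)\bmod32$.
\item\label{inonzero}
If $\lambda\equiv0\bmod32$, then $\theta=-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use item~\ref{igal} of Proposition~\ref{pst}. The first statement is then \eqref{esign}. For the second, note that $\theta^\phi=\theta^2$ if $\theta$ has odd order, and $\theta^\phi=-\theta^2$ otherwise. Apply \eqref{esquare} with $r=1$, and in the latter case also \eqref{esign} with $x=\theta^2$. The third statement follows from the first if $\theta\notin\calK$, and from the second if $\theta\in\calK$.
\end{proof}

\section{Congruences at large primes}
\label{slarge}

In this section $p=12n+1$. An element $x\in W^\times$ has \textit{type} $c\in\F_p$ if $x=\theta w$, where $\theta$ is a root of unity of order prime to $p$, and $w\in\Z_p$ satisfies $w\equiv1+pc\bmod p^2$.

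\begin{proposition}
\label{plarge}
There are a set $B\subset\bar\F_p$ with $O(p^3)$ elements, and non-constant functions $G_c\in\F_p(X)$, $c\in\F_p$, of degree $O(p^3)$ and without poles in $\bar\F_p\smallsetminus B$, having the following properties. The implied constants are absolute.
\begin{enumerate}
\item\label{icurve}
Let $x,y\in W^\times$ be distinct and isogenous, of types $c,c'$, with $\bar x,\bar y\notin B$. Then $G_c(\bar x)=G_{c'}(\bar y)$ and $\bar x\ne\bar y$.
\item\label{icoset}
If $G_c(X)=G_{c'}(Y)$ holds identically on a coset over $\bar\F_p$, then this coset is the diagonal $X=Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Kronecker's congruence,
$$
\Phi_p(X,Y)=(X^p-Y)(X-Y^p)+p\Psi(X,Y),\qquad\Psi\in\Z[X,Y].
$$
Define
$$
M(X)=\frac{\Psi(X,X^p)}{X^p(X-X^{p^2})}\in\F_p(X),
$$
a function of degree $O(p^2)$. The identity $\Phi_p(j(q),j(q^p))=0$ shows that $M(j(q))$ is the reduction of
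$$
\frac1p\left(\frac{j(q^p)}{j(q)^p}-1\right)=-744q+O(q^2).
$$
Since $p\nmid744$, the function $M$ has a simple zero at infinity. We put
$$
G_c=A^{2p}(c-M)^{p-1},\qquad B=\F_{p^2}\cup\{\xi\in\bar\F_p:M(\xi)\in\F_p\}.
$$
As $dM\ne0$, we have $dG_c\ne0$. The bounds for $|B|$ and $\deg G_c$ follow, and the finite poles of $G_c$ lie in $\F_{p^2}$.

\medskip

Let us prove item~\ref{icurve}. Supersingular invariants lie in $\F_{p^2}$, so $x$ and $y$ are admissible. The equation $\Phi_p(x,\kappa(x))=0$ and the definition of the type give
$$
\kappa(x)\equiv x^p\bigl(1+pM(\bar x)\bigr),\qquad x^\phi\equiv x^p(1+pc)\pmod{p^2}.
$$
Since $q(E_x;e,e)\in1+pW$, we have $\lambda(\kappa(x),Fe)=p\lambda(x,e)\in p^2W$. Write $\Lambda=\lambda(x^\phi,Fe)$ and $U=U(x^\phi,Fe)$. Applying \eqref{etaylor} at $x^\phi$, we find
\begin{equation}
\label{elead}
\Lambda/p\equiv U\cdot\bigl(c-M(\bar x)\bigr)\bmod p.
\end{equation}
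Thus $\Lambda/p$ is a unit. Also $U^{p-1}\equiv A(\bar x)^{2p}\bmod p$ by Proposition~\ref{pder}, so the residue of $(\Lambda/p)^{p-1}$ is $G_c(\bar x)$.

The same applies to $\Lambda'=\lambda(y^\phi,Fe')$. By Proposition~\ref{pst}, $\Lambda'=\alpha\Lambda$ with $\alpha\in\Q_p^\times$. This $\alpha$ must be a unit, so $\alpha^{p-1}\equiv1\bmod p$. Hence $G_c(\bar x)=G_{c'}(\bar y)$.

Suppose that $\bar x=\bar y$, and take $e'=e$. Then $y=x(1+\delta)$ with $0\ne\delta\in p\Z_p$, and therefore $y^\phi=x^\phi(1+\delta)$. By \eqref{etaylor},
$$
(\alpha-1)\Lambda\equiv U\delta\bmod p\delta.
$$
It follows that $p(\alpha-1)/\delta\in\Z_p^\times$, and that the residue of $\Lambda/(pU)$ lies in $\F_p$. Now \eqref{elead} gives $M(\bar x)\in\F_p$, contrary to $\bar x\notin B$.

\medskip

We turn to item~\ref{icoset}. The Hasse invariant is a modular form of weight $12n$ with $q$-expansion $1$. So it equals $\Delta^nP(j)$, with $P$ monic of degree $n$. The invariants $0$ and $1728$ are ordinary, so they are not roots of $P$. By \eqref{einv},
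$$
A(X)=X^{2n}(X-1728)^{-3n}P(X).
$$
At every point, the order of $G_c$ is congruent modulo $12n$ to twice the order of $A$. It is thus congruent to $4n$ at $0$, to $6n$ at $1728$, to $0$ at infinity, and to an integer in $[0,2n]$ at any other point.

Assume that $G_c(\gamma t^a)=G_{c'}(\gamma't^b)$, with $\gcd(a,b)=1$. If $p$ divided one of $a,b$, then exactly one side would have zero derivative. Hence $p\nmid ab$, and both substitutions preserve orders at the points $t\in\bar\F_p^\times$. Looking for the points of order $6n$ modulo $12n$, we see that the equations $\gamma t^a=1728$ and $\gamma't^b=1728$ have the same solutions. Hence $|a|=|b|=1$. If $a=-b$, the orders at $t=0$ give $4n\equiv0\bmod12n$, which is false. So $a=b$, and then $\gamma=\gamma'$.
\end{proof}

\section{Proofs of Theorems~\ref{thcong} and~\ref{thtors}}
\label{stors}

Let $x,y,\zeta,\eta$ be as in Theorem~\ref{thcong}. We assume that $\zeta,\eta\ne-1$. Take $p=2$ and an arbitrary embedding $\bar\Q\to\bar\calK$. Then $x,y$ are units with the same residues as $\zeta,\eta$. Choosing markings $e,e'$, we have
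$$
\lambda(y,e')=\alpha\lambda(x,e),\qquad\alpha\in\Q_2^\times.
$$

\subsection{The coefficient is a unit}

Suppose that $\alpha\notin\Z_2^\times$. After interchanging $(x,\zeta)$ and $(y,\eta)$ if necessary, $\alpha=2^r\beta$ with $r\ge1$ and $\beta\in\Z_2^\times$. Put $\xi=\zeta^{2^{r-1}}$. By \eqref{enear} and \eqref{esquare},
\begin{equation}
\label{eeven}
\lambda(\eta,e')\equiv\beta\lambda(\xi^2,F^re)+16/\xi\bmod32.
\end{equation}
So $1/\xi$ is congruent modulo $2$ to an element of $\calK(\eta,\xi^2)$. This field is either $\calK(\eta)$ or $\calK(\xi^2)$, and it contains $\xi$ by Lemma~\ref{lroots}. In the second case the same lemma gives $\xi\in\calK$. In both cases, therefore, $\xi\in\calK(\eta)$.

If $\eta\notin\calK$, take $\sigma$ as in Lemma~\ref{lroots}, with $\eta^\sigma=-\eta$ and $\xi^\sigma=\pm\xi$. Apply $\sigma-1$ to \eqref{eeven}. By Corollary~\ref{cgal} we get $16/\eta\equiv0\bmod32$, which is false.

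If $\eta\in\calK$, then $\xi\in\calK$. So $\xi^2$ has odd order and $\xi^\phi=\pm\xi^2$. Applying $\phi-2$ to \eqref{eeven}, we get
$$
16\rho(\eta)\equiv16\beta\xi^{-2}\pm16\xi^{-2}\equiv0\bmod32.
$$
This is false too, since $\eta\ne-1$.

We conclude, using \eqref{enear}, that
\begin{equation}
\label{emain}
\lambda(\eta,e')\equiv\alpha\lambda(\zeta,e)\bmod32,\qquad\alpha\in\Z_2^\times.
\end{equation}

\subsection{One of the orders is divisible by 4}

By symmetry we may assume that $\eta\in\calK(\zeta)$ and $\zeta\notin\calK$. Take $\sigma$ as in Lemma~\ref{lroots}, with $\zeta^\sigma=-\zeta$ and $\eta^\sigma=\pm\eta$, and apply $\sigma-1$ to \eqref{emain}. The right-hand side becomes $16/\zeta$ modulo $32$. The left-hand side becomes $0$ or $16/\eta$, according to the sign. Hence $\eta\equiv\zeta\bmod2$. As $\eta\ne\zeta$, this means that $\eta=-\zeta$.

We may now take $e'=e$, which changes $\alpha$ by a unit. Then \eqref{esign} and \eqref{emain} give
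$$
(\alpha-1)\lambda(\zeta,e)\equiv16/\zeta\bmod32.
$$
In particular $\alpha\ne1$. Write $\alpha-1=2^r\beta$ with $r\ge1$ and $\beta\in\Z_2^\times$, and put $\xi=\zeta^{2^{r-1}}$. By \eqref{esquare},
$$
\beta\lambda(\xi^2,F^re)+16/\xi\equiv16/\zeta\bmod32.
$$
If $r\ge2$, the left-hand side lies in $\calK(\zeta^2)$, which Lemma~\ref{lroots} forbids. So $r=1$ and $\lambda(\zeta^2,Fe)\equiv0\bmod32$. Item~\ref{inonzero} of Corollary~\ref{cgal} gives $\zeta^2=-1$, that is, $\{\zeta,\eta\}=\{i,-i\}$.

\subsection{Neither order is divisible by 4}

Here $\zeta,\eta\in\calK$, and applying $\phi-2$ to \eqref{emain} gives
\begin{equation}
\label{erho}
\rho(\zeta)\equiv\rho(\eta)\bmod2.
\end{equation}
This holds under every embedding $\bar\Q\to\bar\calK$, so the following lemma applies.

\begin{lemma}
\label{lthree}
Let $z,w\in\bar\Q$ be roots of unity of odd order. If $1+z+w\equiv0\bmod2$ under every embedding, then $z$ has order $3$ and $w=z^{-1}$.
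\end{lemma}

\begin{proof}
Composing an embedding with complex conjugation, we also obtain $1+z^{-1}+w^{-1}\equiv0\bmod2$. Hence $zw\equiv z+w\equiv1\bmod2$, and so $zw=1$. Then $1+z+z^2\equiv0\bmod2$, which implies $z^3=1$ and $z\ne1$.
\end{proof}

Write $\zeta=\pm z^{-1}$ and $\eta=\pm w^{-1}$, with $z,w$ of odd order. Up to symmetry there are three cases.

\begin{itemize}
\item
Both signs are $+$. Then \eqref{erho} gives $z=w$, contrary to $\zeta\ne\eta$.
\item
Both signs are $-$. Then \eqref{erho} reads $(z-w)(1+z+w)\equiv0\bmod2$. The first factor is a unit under every embedding. By Lemma~\ref{lthree}, $\zeta$ and $\eta$ are the two primitive sixth roots of unity.
\item
We have $\zeta=z^{-1}$ and $\eta=-w^{-1}$. Then \eqref{erho} gives $1+w+z/w\equiv0\bmod2$. By Lemma~\ref{lthree}, $w$ has order $3$ and $z=1$. So $\zeta=1$, and $\eta$ is a primitive sixth root of unity.
\end{itemize}
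This completes the proof of Theorem~\ref{thcong}.

\subsection{The three remaining pairs}

We now prove Theorem~\ref{thtors}. If $\Phi_N(\zeta,\zeta)=0$ with $N>1$, then $\zeta$ is a singular modulus. This is impossible, as observed by Jones (see \cite[\S5]{PT17}): a singular modulus has a real conjugate, and $\pm1$ are not among the thirteen rational singular moduli.

Suppose that $\zeta\ne\eta$ are isogenous roots of unity. If $\eta=\pm1$ and $\zeta\ne\pm1$, then complex conjugation shows that $\zeta^{-1}$ is isogenous to $\eta$, hence to $\zeta$. In this case we replace $\eta$ by $\zeta^{-1}$. Theorem~\ref{thcong} then leaves only the pairs
$$
\{1,-1\},\qquad\{i,-i\},\qquad\{e^{\pi i/3},e^{-\pi i/3}\}.
$$
At a place above $5$, the first two reduce to $\{1,4\}$ and $\{2,3\}$. At a place above $7$, the third reduces to $\{3,5\}$. The table lists curves $X_2^2=X_1^3+aX_1+b$ over $\F_p$ with these invariants, and their numbers of points $p+1-t$.
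$$
\begin{array}{c|cc|cc|cc}
p&5&5&5&5&7&7\\
j&1&4&2&3&3&5\\
\hline
(a,b)&(1,2)&(2,1)&(1,1)&(1,0)&(3,2)&(1,3)\\
p+1-t&4&7&9&4&9&6\\
t^2-4p&-16&-19&-11&-16&-27&-24
\end{array}
$$
All six curves are ordinary, so their geometric endomorphism algebras are the fields $\Q(\sqrt{t^2-4p})$. In each pair the two fields differ. But isogenous curves with good reduction have isogenous reductions. This contradiction proves Theorem~\ref{thtors}.

\subsection{Proof of Corollary~\ref{czp}}

Let $Z\subset V$ lie in a special subvariety $S_1\times S_2$, with $S_1\subset Y(1)^2$, $S_2\subset\Gm^2$ and $\dim S_1+\dim S_2\le\dim Z+1$. Both projections are injective on $Z$. Hence $\dim Z\le1$, and one of the following holds.

Suppose first that $\dim S_2=\dim Z$ and $\dim S_1\le1$. Then the points whose coordinates $x,y$ are roots of unity are dense in $Z$. At each point of $S_1$, either a coordinate is a singular modulus or the two coordinates are isogenous. By Theorem~\ref{thtors}, $x=y$ on $Z$.

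Otherwise $Z$ and $S_1$ are points and $S_2$ is a curve. Then $x,y$ are non-zero singular moduli with $x^my^n=1$ for some $(m,n)\ne(0,0)$. Neither is a root of unity, so $mn\ne0$. Suppose that $x\ne y$. By \cite[Theorem~1.7]{Ri19}, either $x,y\in\Q$, or $m=n$ and $x,y$ are conjugate of degree $2$. In the second case $x$ is a unit, and no singular modulus is a unit \cite{BHK20}. The first case is excluded by the prime factorizations of the twelve non-zero rational singular moduli \cite[\S12]{Co13}: no two of them have proportional vectors of exponents. \qed

\section{Proof of Theorem~\ref{thrank}}
\label{srank}

Fix a number field $k$ and a finitely generated subgroup of $k^\times$ containing a positive power of every element of $\Gamma$. The elements of $\Gamma$ are then units above all but a fixed finite set of rational primes. In particular, $\Gamma$ meets every number field in a finitely generated group. Implied constants in this section may depend on $k$ and $\Gamma$.

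\subsection{Galois orbits}

For $P\in\Gamma^2$, let $\Omega$ be the orbit of $P$ under $\Gal(\bar\Q/k)$. The quotients $t_\sigma=P^\sigma/P$ are torsion points of $\Gm^2$, and they generate a finite group $H$. If $m$ is the exponent of $H$, then $P^m\in(k^\times)^2$. The following Kummer-theoretic estimate says that $\Omega$ fills a large part of $PH$.

\begin{lemma}
\label{ldense}
We have $|\Omega|\gg|H|/\log(2|H|)$.
\end{lemma}

\begin{proof}
Let $\chi:\Gal(\bar\Q/k)\to\hat\Z^\times$ be the cyclotomic character, so that $t_{\sigma\tau}=t_\sigma^{\chi(\tau)}t_\tau$. The $t_\sigma$ with $\chi(\sigma)=1$ form a subgroup $H_0$. The set of all $t_\sigma$ is a union of classes modulo $H_0$, and the class of $t_\sigma$ depends only on $\chi(\sigma)$. Comparing $t_{\sigma\tau}$ with $t_{\tau\sigma}$, we find
\begin{equation}
\label{ecomm}
t_\sigma^{\chi(\tau)-1}=t_\tau^{\chi(\sigma)-1}\qquad\text{in $H/H_0$.}
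\end{equation}

The image of $\chi$ contains all units congruent to $1$ modulo some even integer $f$, depending only on $k$. Choose $\tau$ so that the $\ell$-adic component of $\chi(\tau)$ is $1+f$ for $\ell\mid f$, and $2$ for the other primes $\ell$. Then $\chi(\tau)-1$ generates the ideal $f\hat\Z$. Let $n$ be the order of $t_\tau$ in $H/H_0$. By \eqref{ecomm}, all $f$-th powers in $H/H_0$ are powers of $t_\tau$. As $H$ can be generated by two elements, $|H/H_0|\le f^2n$.

When $\sigma$ varies, the right-hand side of \eqref{ecomm} takes at least $|(\Z/n\Z)^\times|/[k:\Q]$ values. The same must hold for the class of $t_\sigma$. Hence
$$
|\Omega|\gg|H_0|\,\frac{n}{\log(2n)}\gg\frac{|H|}{\log(2|H|)}.\qedhere
$$
\end{proof}

\subsection{Bounding the degrees}

Let $P=(x,y)\in\calI(\Gamma)$. We first bound $|H|$ under the assumption that $x$ and $y$ have the same degree $d$ over $k$. Put $L=\log(2|H|)$.

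Consider the primes $p\equiv1\bmod12$ that split completely in $k$ and above which all elements of $\Gamma$ are units. They have positive density, so the product of those up to a large bound grows exponentially with the bound. Since $m\le|H|$, one of them satisfies
$$
p\nmid m,\qquad p\ll L.
$$
Fix this $p$ and an embedding $\bar\Q\to\bar\calK$. Then $x^m,y^m\in\Z_p^\times$. Raising to the $m$-th power is bijective on $1+p\Z_p$, so $x$ and $y$ lie in $W^\times$ and have types $c$ and $c'$. Every point of $\Omega\subset PH$ belongs to the set of pairs of distinct isogenous numbers of types $c,c'$. Moreover, reduction is injective on $PH$ and on $H$.

Let $B$ be the set from Proposition~\ref{plarge}. If $d\le4|B|$, then $|\Omega|\le d^2\ll L^6$, and Lemma~\ref{ldense} bounds $|H|$. So suppose that $d>4|B|$. At most $2|B|\,|\Omega|/d\le|\Omega|/2$ points of $\Omega$ have a coordinate reducing into $B$. By Proposition~\ref{plarge}, the others reduce to points off the diagonal on the curve $G_c(X)=G_{c'}(Y)$. Its degree $D$ is $O(L^3)$. Hence some irreducible component $C\subset\Gm^2$ contains a set $\Omega'$ of at least $|\Omega|/(2D)$ of these reductions. It is not the diagonal, so by Proposition~\ref{plarge} it is not a coset.

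The curves $Q^{-1}C$, with $Q\in C$, cannot all coincide, for otherwise their common value would be a subtorus. Each of them contains the stabilizer of $C$. By B\'ezout's theorem, the stabilizer has at most $D^2$ elements, and $|C\cap tC|\le D^2$ for every $t$ outside it. Therefore
$$
|\Omega'|^2=\sum_{t\in H}|\Omega'\cap\bar t\,\Omega'|\le D^2|\Omega'|+D^2|H|\le2D^2|H|.
$$
Thus $|\Omega|^2\le8D^4|H|$. With Lemma~\ref{ldense} this gives $|H|\ll L^{14}$. So $|H|$ is bounded, and so is $d$.

Now suppose that the degrees differ, say $[k(x):k]<[k(y):k]$. Some $\sigma\in\Gal(\bar\Q/k(x))$ moves $y$, and $y^\sigma$ is isogenous to $x$, hence to $y$. The quotient $y^\sigma/y$ is a root of unity. So the preceding argument, applied to the group generated by $\Gamma$ and the roots of unity and to the pair $(y,y^\sigma)$, bounds the degree of $y$.

Hence $|\Omega|$ is bounded for all $P\in\calI(\Gamma)$, and by Lemma~\ref{ldense} so is $m$. There is thus one integer $m_0\ge1$ such that $x^{m_0}$ and $y^{m_0}$ always lie in the finitely generated group $\Gamma\cap k^\times$. The $m_0$-th roots of the elements of this group generate a number field $K$. This proves item~\ref{ifield} of Theorem~\ref{thrank}.

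\subsection{Reduction to algebraic integers}
\label{ssint}

Let $S$ be a finite set of places of $K$, containing the infinite places and those above $2$ and $3$, such that $\Gamma\cap K^\times$ consists of $S$-units. Only finitely many singular moduli lie in $K$, and we discard the pairs formed by them.

For each remaining pair $(x,y)\in\calI(\Gamma)$, the geometric homomorphisms between curves with invariants $x$ and $y$ form a group of rank one. The kernel of a generator is cyclic and Galois stable. So there is a cyclic $K$-isogeny $E\to E'$, of some degree $N>1$, with $j(E)=x$ and $j(E')=y$. By Liardet's theorem, each $N$ occurs for finitely many pairs.

\begin{lemma}
\label{lint}
For all but finitely many $(x,y)\in\calI(\Gamma)$, the numbers $x$ and $y$ are algebraic integers.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime divisor of $N$, and let $\psi$ be the character of $\Gal(\bar\Q/K)$ on the subgroup of order $\ell$ in the kernel. We use a theorem of Larson and Vaintrob \cite[Theorem~1]{LV14}. It states that, for $\ell$ outside a finite set depending only on $K$, the character $\psi^{12}$ is one of the following:
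\begin{itemize}
\item the sixth power of the cyclotomic character modulo $\ell$;
\item the twelfth power of the reduction of one of the two $\ell$-adic characters of a CM elliptic curve over $K$ whose CM field lies in $K$.
\end{itemize}

Suppose that $x$, say, has a pole at a finite place $w\in S$ of norm $q$, and that $\ell\nmid q$. In both cases, the value of $\psi^{12}$ at a Frobenius element at $w$ is the reduction of an algebraic integer $\beta$ of degree at most $2$, all of whose conjugates have absolute value $q^6$. On the other hand, $E$ is a quadratic twist of a Tate curve at $w$, so this value is $1$ or $q^{12}$. Hence $\ell$ divides the norm of $(\beta-1)(\beta-q^{12})$, which is non-zero and bounded.

The prime divisors of $N$ are therefore bounded. If $N$ is large, it is divisible by one of finitely many integers $N_0$ for which $X_0(N_0)$ has genus at least $2$. Both $x$ and $y$ come from $K$-points of this curve. By Faltings' theorem \cite{Fa83}, there are finitely many such points.
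\end{proof}

\begin{lemma}
\label{lsquare}
The number $(x-1728)(y-1728)$ has even order at every place $w\notin S$.
\end{lemma}

\begin{proof}
The curve $E$ has potentially good reduction at $w$, and the residue characteristic is at least $5$. Let $\nu$ be the order at $w$ of the discriminant of $E$. The inertia group acts on the $2$-adic Tate module through a group of order $12/\gcd(12,\nu)$, see \cite[\S5.6]{Se72}. This order is the same for $E'$, and it is divisible by $4$ exactly when $\nu$ is odd. Since $j-1728=c_6^2/\Delta$, the orders of $x-1728$ and $y-1728$ at $w$ have the same parity.
\end{proof}

\subsection{Finiteness}
\label{ssfinite}

Assume the hypothesis of item~\ref{ifinite}, and suppose that $(x,y)$ runs through an infinite sequence of distinct elements of $\calI(\Gamma)$. Fix an embedding $\bar\Q\subset\C$. By Lemma~\ref{lint} we may assume that $x,y$ are algebraic integers. The hypothesis then gives
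$$
\height(x)=\log|x|,\qquad\height(y)=\log|y|.
$$

We use three standard estimates, all recalled in \cite[\S5]{PT17}. The stable Faltings heights of $E$ and $E'$ differ by at most $\frac12\log N$. The stable Faltings height of a curve with invariant $j$ is $\height(j)/12+O(\log(2+\height(j)))$. By the isogeny theorem of Masser and W\"ustholz \cite{MW90}, $\log N\ll\log(2+\height(x))$. With Northcott's theorem, they show that
\begin{equation}
\label{esize}
|x|\to\infty,\qquad\frac{\log|y|}{\log|x|}\to1.
\end{equation}

Put
$$
z=\sqrt{(1-1728/x)(1-1728/y)},
$$
taking the root close to $1$. By Lemma~\ref{lsquare}, the extension $K(z)/K$ is unramified outside $S$, and there are finitely many such extensions of degree at most $2$. Enlarging $K$ and $S$, we may assume that $z$ is always an $S$-integer of $K$. By \eqref{esize}, we may also assume that $\height(z)\le2\log|x|$ and $|y|\ge|x|^{1/2}$.

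Normalize the absolute values $|\cdot|_w$ of $K$ so that they compute the absolute height. The Subspace Theorem \cite[\S7.2]{BG06} states the following. For each $w\in S$, let $L_{w,1},\ldots,L_{w,r}$ be independent linear forms in $r$ variables over $K$, and let $\epsilon>0$. Then the non-zero $S$-integral vectors $\mathbf u$ with
$$
\prod_{w\in S}\prod_{i=1}^r|L_{w,i}(\mathbf u)|_w\le e^{-\epsilon\height(\mathbf u)}
$$
lie in finitely many proper subspaces of $K^r$.

Let $n=8[K:\Q]$, and let $f(X,Y)$ be the sum of the terms of total degree less than $n$ in the Taylor series of $\sqrt{(1-1728X)(1-1728Y)}$. Then
$$
|z-f(1/x,1/y)|\ll|x|^{-n/2}.
$$
Take for $\mathbf u$ the vector with coordinates $z$ and $x^{-a}y^{-b}$, where $a,b\ge0$ and $a+b<n$. As linear forms take the coordinates, with one exception: at the place of our complex embedding, replace $z$ by $z-f(1/x,1/y)$. The monomials are $S$-units, so they contribute $1$ to the double product. The product is therefore
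$$
\ll e^{\height(z)}|x|^{-n/(2[K:\Q])}\le|x|^{-2},
$$
while $\height(\mathbf u)\ll\log|x|$. Hence infinitely many of our pairs satisfy one relation $c_0z=g(1/x,1/y)$, where the constant $c_0$ and the polynomial $g$ are not both zero.

The polynomial $g^2-c_0^2(1-1728X)(1-1728Y)$ is non-zero, so these pairs lie on a fixed curve. By Liardet's theorem, infinitely many of them lie on one coset. In view of \eqref{esize}, this coset has an equation $y=cx$, and $c\ne1$ because $x\ne y$.

The $S$-units form a finitely generated group. Passing to a subsequence, we may therefore write $x=\gamma t^3$ with $\gamma\in K^\times$ fixed and $t\in K^\times$. Then
$$
c\,(xz)^2=(\gamma t^3-1728)(c\gamma t^3-1728).
$$
As a polynomial in $t$, the right-hand side has six distinct roots. We have found infinitely many $K$-points on a curve of genus $2$, contrary to Faltings' theorem. This completes the proof of Theorem~\ref{thrank}.

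\end{document}
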